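\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\title[Stable current sheets, islands and pinches]{Stable current sheets, magnetic islands and pinches for the Vlasov--Maxwell model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
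We determine the nonlinear stability of the Harris current sheet for the relativistic Vlasov--Maxwell system with two space variables and three momentum variables. Whatever the guide field, the sheet is orbitally stable \emph{if and only if} the period of the perturbations does not exceed the tearing threshold. We also prove the orbital stability of the Bennett pinch and, under co-periodic perturbations, of every Fadeev chain of magnetic islands. These states have infinite energy, and the natural energy--Casimir functional may have a noncompact family of minimizers which is larger than an orbit of the symmetry group. Following a scheme developed for the HMF Poisson model, we reduce the functional to the potential and single out one orbit by equimeasurability. Above the threshold, the same reduction gives a proof of nonlinear tearing instability which needs no growing mode, and a bound on its saturation.
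\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Vlasov--Maxwell model}

The Vlasov--Maxwell system governs a plasma in which collisions are negligible. Three of its explicit steady states are basic models of a plasma confined by its own current: the Bennett pinch \cite{Ben}, the Harris sheet \cite{Har} (see \cite{Hoh} for its relativistic form) and the chain of magnetic islands of Fadeev, Kvartskhava and Komarov \cite{FKK}. The Harris sheet is the usual starting point in the study of collisionless magnetic reconnection. Linear theory predicts that it is torn by perturbations whose wavelength exceeds $2\pi$ times its half-thickness, and not by shorter ones \cite{CLP,SPW}. The saturation of this tearing mode is discussed by formal arguments in \cite{BSS,DL}.

On the mathematical side, stable magnetic equilibria were constructed by minimization in \cite{Guo}. Sharp linear criteria for symmetric equilibria were found in \cite{LS1,LS3}; see also \cite{BH} for unbounded domains and \cite{HZ} for recent work on pinches. Nonlinear stability and instability are proved in \cite{LS2} for periodic equilibria and perturbations which depend on one space variable, a setting which excludes tearing. The work closest to ours concerns fluids. Liao, Lin and Zhu \cite{LLZ} proved the nonlinear co-periodic stability of the Kelvin--Stuart vortices, whose stream functions are the potentials of the island chains, and of the corresponding islands in ideal magnetohydrodynamics. As far as we know, the nonlinear stability of the sheet, the islands and the pinch has remained open for the kinetic model.

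In this paper we answer this question for perturbations which are invariant in the direction of the current. We follow the scheme used by Fontaine, Lemou and M\'ehats \cite{FLM} for the HMF Poisson model. To each potential one attaches a distribution function which satisfies the mass constraint, and this reduces the energy--Casimir functional to a functional of the potential. One then shows that equimeasurable minimizers coincide up to a translation (an idea already present in \cite{LMR}), so that stability of the set of minimizers becomes stability of each of them. A dual functional and an additional Casimir are also used in \cite{LLZ}. Two further difficulties arise here. Our functional is critical, and an arbitrarily small excess of mass can make the conserved quantity unbounded from below. Moreover, the energy does not control the additive constant in the potential, which evolves in time. We control this constant by the canonical momentum and close the estimates by continuity in time.

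Let $\Omega$ be the plane $\R^2$ or the cylinder $\Omega_L=\R\times(\R/L\Z)$. We consider finitely many species $\al$, with masses $m_\al>0$ and charges $q_\al\neq0$. The system reads
\begin{equation}\label{VM}
\begin{cases}
\partial_tf_\al+\hat v\cdot\nabla_xf_\al+q_\al(E+\hat v\times B)\cdot\nabla_vf_\al=0,\qquad (x,v)\in\Omega\times\R^3,\\
\partial_tE=\curl B-j,\qquad \partial_tB=-\curl E,\\
\dive E=\sum_\al q_\al\rho_\al,\qquad \dive B=0.
\end{cases}
\end{equation}
Here $E,B$ take values in $\R^3$, nothing depends on $x_3$, and
\[
\gamma_\al=\sqrt{m_\al^2+|v|^2},\quad \hat v=\frac v{\gamma_\al},\quad \rho_\al=\int f_\al\dd v,\quad j=\sum_\al q_\al\int\hat vf_\al\dd v .
\]
We write $(B_1,B_2)=(\partial_2A,-\partial_1A)$. Besides the energy, the flow formally preserves the distribution function of each $f_\al$. If $A$ is chosen so that $\partial_tA=-E_3$, it also preserves the canonical momentum $v_3+q_\al A$ of each particle.

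Fix a guide field $b\in\R$, drift velocities $u_\al\in(-1,1)$, temperatures $T_\al>0$ and densities $n_\al>0$ such that
\begin{equation}\label{harriscond}
T_\al=q_\al u_\al,\qquad \sum_\al q_\al n_\al=0,\qquad \sum_\al T_\al n_\al=2 .
\end{equation}
These are Harris' conditions for the absence of an electric field, in suitable units. To a potential $A$ we attach the distribution functions
\begin{equation}\label{FA}
F^A_\al(x,v)=n_\al e^{A(x)}G_\al(v),\qquad G_\al(v)=Z_\al^{-1}e^{-(\gamma_\al-u_\al v_3)/T_\al},\qquad \int G_\al\dd v=1 .
\end{equation}
Each $F^A_\al$ is a function of $\gamma_\al-u_\al(v_3+q_\al A)$. Since $\int\hat vG_\al\dd v=u_\al e_3$, together they carry no charge and the current $2e^Ae_3$. Hence $f=F^A$, $E=0$, $B=(\partial_2A,-\partial_1A,b)$ is a steady state exactly when
\begin{equation}\label{liouville}
-\Delta A=2e^A .
\end{equation}
Set $\nu=2\pi/L$ on $\Omega_L$ and $\nu=1$ on $\R^2$. We denote by $U^\theta=(F^{A^\theta},0,B^\theta)$ the state built in this way from
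\begin{equation}\label{Atheta}
A^\theta(x)=
\begin{cases}
-2\log\big(\cosh\theta\cosh x_1+\sinh\theta\cos\nu x_2\big)&\text{on }\Omega_L,\quad\theta\ge0,\\
-2\log\big(\tfrac12(e^\theta|x|^2+e^{-\theta})\big)&\text{on }\R^2,\quad\theta\in\R .
\end{cases}
\end{equation}
The three classical equilibria are:
\begin{itemize}
\item the \emph{Harris sheet} $U^0$ on $\Omega_L$, for any $L$, with $B^0=(0,2\tanh x_1,b)$;
\item the \emph{Fadeev chains} $U^\theta$, $\theta>0$, on $\Omega_{2\pi}$;
\item the \emph{Bennett pinches} $U^\theta$ on $\R^2$.
\end{itemize}
When $L\ne2\pi$ and $\theta>0$, $U^\theta$ is not steady and serves only for comparison.

Section \ref{sec2} identifies these equilibria as ground states. Their stability is the object of Section \ref{sec3}, and the instability of long sheets that of Section \ref{sec4}. The Cauchy problem is discussed in the appendix.

\subsection{Statement of the results}

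\subsubsection{Ground states}
We measure the distance from $U=(f,E,B)$ to $U^\theta$ by
\[
d(U,U^\theta)^2=\sum_\al H(f_\al|F^{A^\theta}_\al)+\|E\|_2^2+\|B-B^\theta\|_2^2,\qquad H(f|F)=\iint\Big(f\log\frac fF-f+F\Big).
\]
By \eqref{moment} below, $\|(1+|v|)(f_\al-F_\al^{A^\theta})\|_{L^1}\le C(d+d^2)$. Let $\mathrm{d}\sigma=e^{A^0}\mathrm{d}x$, a measure of total mass $|\sigma|=4\pi/\nu$.

\begin{defi}
A \emph{state} is a triple $U=(f,E,B)$ with $f_\al\ge0$, $\dive B=0$ and $d(U,U^0)<\infty$. Its \emph{potential} is the function $A$ such that $(B_1,B_2)=(\partial_2A,-\partial_1A)$ and $\int e^A\dd x=|\sigma|$. We always write $w=A-A^0$. A \emph{classical solution} on $[0,t_\infty)$ is a $C^1$ solution of \eqref{VM} such that $U(0)$ is a state and $E$, $B$, $\rho_\al$ are bounded on $[0,t]\times\Omega$ for each $t<t_\infty$.
\end{defi}

On the cylinder $A$ is single valued, because $\int B_1\dd x_2$ is independent of $x_1$ and square integrable. For a state we define
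\[
M_\al=\iint f_\al,\qquad S_\al=\iint f_\al\log f_\al,\qquad P_\al=\iint f_\al(v_3+q_\al A),
\]
and
\begin{align}
\cF(U)&=\sum_\al T_\al H(f_\al|F_\al^A)+\cJ(A)+\frac12\|E\|_2^2+\frac12\|B_3-b\|_2^2,\label{F}\\
\cJ(A)&=\frac12\|\nabla w\|_2^2+2\int w\dd\sigma-2|\sigma|\log\fint e^w\dd\sigma .\label{J}
\end{align}
The last term of \eqref{J} vanishes for the potential of a state; it makes $\cJ$ insensitive to additive constants. All the $U^\theta$ have the masses $\bar M_\al=n_\al|\sigma|$. For these masses, $\cF$ is the energy plus $\sum_\al(T_\al S_\al-u_\al P_\al)$, minus an infinite constant. The next lemma is proved in the appendix.

\begin{lem}[Cauchy problem]\label{cauchy}\leavevmode
\begin{enumerate}
\item For a classical solution, $E$ and $B-B^0$ are continuous in time with values in $L^2$, and $M_\al$, $S_\al$ are constant. There is a continuous function $\lambda(t)$ such that $\lambda(0)=0$, $\partial_t(A+\lambda)=-E_3$ and, with $\mu=\sum_\al T_\al(M_\al-\bar M_\al)$,
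\begin{equation}\label{cons}
P_\al(U(t))+q_\al M_\al\lambda(t)=P_\al(U(0)),\qquad \cF(U(t))-\mu\lambda(t)=\cF(U(0)).
\end{equation}
\item Consider a smooth state satisfying the last line of \eqref{VM}, with compactly supported $f_\al$ and with $E,B$ bounded together with all their derivatives. It is the initial value of a unique global classical solution.
\end{enumerate}
\end{lem}

Our first statement identifies the minimizers of $\cF$. Its proof is in Section \ref{proof1}.

\begin{theo}[Ground states]\label{th1}
Let $\Omega=\R^2$, or $\Omega=\Omega_L$ with $L\le2\pi$. The minimum of $\cF$ over all states is $0$.
\begin{enumerate}
\item If $L<2\pi$, the minimizers are the translates of the Harris sheet.
\item If $L=2\pi$ or $\Omega=\R^2$, the minimizers are the translates of all the states $U^\theta$.
\end{enumerate}
\end{theo}

In the second case $\cF$ cannot prevent a drift of $\theta$. The Casimirs do, by the following lemma, proved in Section \ref{uniq}.

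\begin{lem}[Uniqueness under equimeasurability]\label{unique}
In the setting of Theorem \ref{th1}, two minimizers whose distribution functions $f_\al$ are equimeasurable differ by a translation. It is enough that they have the same entropy $S_\al$ for one species.
\end{lem}

\subsubsection{Orbital stability}
The main result is proved in Section \ref{sec3}. No symmetry and no constraint on the masses are imposed on the perturbation.

\begin{theo}[Orbital stability]\label{th2}
Let $b\in\R$ and let $\bar U$ be a Harris sheet with $L\le2\pi$, a Fadeev chain or a Bennett pinch. There exist $\eps_0,C>0$ with the following property. If $U$ is a classical solution on $[0,t_\infty)$ and $\eps=d(U(0),\bar U)\le\eps_0$, then for each $t<t_\infty$ there is $y(t)\in\Omega$ such that
\[
d\big(U(t,\cdot+y(t)),\bar U\big)\le
\begin{cases}
C\sqrt\eps&\text{for the Harris sheet with }L=2\pi,\\
C\eps&\text{in all the other cases.}
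\end{cases}
\]
\end{theo}

\subsubsection{Beyond the threshold}
The component $B_1$, normal to the sheet, vanishes for every translate of $U^0$. Its growth is the sign of reconnection.

\begin{theo}[Tearing instability and saturation]\label{th3}
Let $b\in\R$ and $L>2\pi$.
\begin{enumerate}
\item There exist $\eps_1,C>0$ such that, for every small $\eps>0$, some global classical solution with smooth data satisfies $d(U(0),U^0)\le\eps$ and $\|B_1(t)\|_2\ge\eps_1$ at a time $t\le C|\log\eps|$.
\item There exist $\eps_0,C>0$, independent of $L$, such that every classical solution with $\eps=d(U(0),U^0)$ and $\eps+L-2\pi\le\eps_0$ satisfies, at all times,
\[
\inf_{y\in\Omega}d\big(U(t,\cdot+y),U^0\big)\le C\sqrt{\eps+L-2\pi}.
\]
\end{enumerate}
\end{theo}

Thus the Harris sheet is orbitally stable if and only if $L\le2\pi$. Item (2) is proved in Section \ref{sec3} and item (1) in Section \ref{sec4}. The same argument gives a kinetic form, for thin islands, of the coalescence instability found in \cite{FK}.

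\begin{coro}\label{coal}
There is $\theta_0>0$ such that the Fadeev chains with $0<\theta<\theta_0$ are orbitally unstable under perturbations of period $4\pi$ in $x_2$.
\end{coro}

We make no claim about perturbations which depend on $x_3$, nor about the coalescence of large islands.

\section{The minimization problem}\label{sec2}

\subsection{Toolbox}
We identify functions on $\Omega$ with functions on the unit sphere through
\[
X(x)=\Big(\frac{\cos\nu x_2}{\cosh x_1},\frac{\sin\nu x_2}{\cosh x_1},\tanh x_1\Big)\ \text{ on }\Omega_L,\qquad X(x)=\frac{(2x_1,2x_2,|x|^2-1)}{1+|x|^2}\ \text{ on }\R^2 .
\]
For $\nu=1$ this map is conformal and $\sigma$ is the pull-back of the area. Rescaling $x_2$, we find in general
\begin{equation}\label{sphere}
\int_\Omega w\dd\sigma=\frac1\nu\int_{\Sp}w,\qquad \|\nabla w\|_2^2=\frac1\nu\int_{\Sp}|\nabla w|^2+\Big(1-\frac1{\nu^2}\Big)\|\partial_2w\|_2^2 .
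\end{equation}
Points have zero capacity. So the functions with $\nabla w\in L^2(\Omega)$ are those of $H^1(\Sp)$, and $C_c^\infty(\Omega)$ is dense in this space.

Onofri's inequality \cite{Ono,OPS} states that, for $w\in H^1(\Sp)$,
\begin{equation}\label{onofri}
\cO(w):=\frac12\int_{\Sp}|\nabla w|^2+2\int_{\Sp}w-8\pi\log\fint_{\Sp}e^w\ \ge0,
\end{equation}
with equality exactly when $w$ differs by a constant from one of the functions
\[
w_\xi=-2\log(\xi_0+\xi\cdot X),\qquad\xi\in\R^3,\quad\xi_0=\sqrt{1+|\xi|^2}.
\]
The $e^{w_\xi}$ are the Jacobians of the M\"obius transformations. A direct computation shows that the $A^0+w_\xi$ are exactly the translates of the $A^\theta$, with
\begin{equation}\label{xitheta}
\sinh\theta=\sqrt{\xi_1^2+\xi_2^2}\ \text{ on }\Omega_L,\qquad e^\theta=\xi_0+\xi_3\ \text{ on }\R^2 .
\end{equation}

Suppose that $\|\nabla z\|_2\le1$ and that $z$ has mean zero for a measure comparable to $\sigma$. The Sobolev inequality, and \eqref{onofri} applied to $\pm rz$, give for $1\le r<\infty$
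\begin{equation}\label{trud}
\|z\|_{L^r(\sigma)}\le C_r\|\nabla z\|_2,\qquad\int e^{r|z|}\dd\sigma\le C_r .
\end{equation}

We also need three elementary properties of $H$:
\begin{gather}
\|\sqrt f-\sqrt F\|_2^2\le H(f|F),\qquad\iint(f-F)g\le H(f|F)+\iint F(e^g-1-g),\label{young}\\
H(f|Fe^g)\le2H(f|F)+2\iint F(\cosh g-1).\label{change}
\end{gather}
The first two hold for the integrands. The third follows from
\[
H(f|Fe^g)=H(f|F)-\iint(f-F)g+\iint F(e^g-1-g)
\]
and from \eqref{young} with $-g$. Finally, if $\iint Fe^{c|g|}\le K$, we apply \eqref{young} to $\pm sg$ with $s=\min(c/2,\sqrt H)$ and obtain
\begin{equation}\label{moment}
\Big|\iint(f-F)g\Big|\le C(c,K)\big(\sqrt{H(f|F)}+H(f|F)\big).
\end{equation}

\begin{lem}\label{tool}
Let $\theta$ range over a bounded set. Let $U$ be a state such that $z=A-A^\theta$ satisfies $\|\nabla z\|_2\le1$, and set $R=d(U,U^\theta)$. Then \eqref{trud} holds for $z$, and
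\begin{gather}
C^{-1}R^2\le\sum_\al H(f_\al|F_\al^A)+\|\nabla z\|_2^2+\|E\|_2^2+\|B_3-b\|_2^2\le CR^2,\label{equiv}\\
|M_\al(U)-\bar M_\al|+|S_\al(U)-S_\al(U^\theta)|+|P_\al(U)-P_\al(U^\theta)|\le C(R+R^2).\label{lip}
\end{gather}
\end{lem}

\begin{proof}
Let $\bar z$ be the mean of $z$ for $e^{A^\theta}\mathrm{d}x$. Since $\int e^A=\int e^{A^\theta}$, the number $e^{-\bar z}$ is the mean of $e^{z-\bar z}$. Hence $|\bar z|\le C\|\nabla z\|_2^2$, and \eqref{trud} passes from $z-\bar z$ to $z$.

Drop the index $\al$ and put $F=F^{A^\theta}$, so that $F^A=Fe^z$. By \eqref{trud}, $\iint(F+F^A)(\cosh z-1)\le C\|\nabla z\|_2^2$. Using \eqref{change} in both directions, we get \eqref{equiv}. Next,
\begin{align*}
S(U)-S(U^\theta)&=H(f|F)+\iint(f-F)(1+\log F),\\
P(U)-P(U^\theta)&=\iint(f-F)(v_3+qA^\theta+qz)+q\iint Fz .
\end{align*}
The functions $1$, $\log F$, $v_3$, $A^\theta$ and $z$ have a bounded exponential moment with respect to $F$, so \eqref{lip} follows from \eqref{moment} and \eqref{trud}.
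\end{proof}

\subsection{Characterization of the ground states}

\subsubsection{Properties of the reduced functional}
By \eqref{F} we have $\cF(U)\ge\cJ(A)$, with equality exactly when $f=F^A$, $E=0$ and $B_3=b$. By \eqref{sphere},
\begin{equation}\label{JO}
\cJ(A)=\frac1\nu\cO(w)+\frac12\Big(1-\frac1{\nu^2}\Big)\|B_1\|_2^2,
\end{equation}
where the last term is absent if $\nu=1$. In particular $\cJ\ge0$ when $L\le2\pi$. In other variables, this is the weighted Onofri inequality of \cite{DET}.

\begin{lem}\label{expand}
Let $A_*$ solve \eqref{liouville}, with $A_*-A^0\in H^1(\Sp)\cap L^\infty$, $\int e^{A_*}=|\sigma|$ and $\cJ(A_*)=0$. If $\int ze^{A_*}\dd x=0$ and $\|\nabla z\|_2\le1$, then
\begin{equation}\label{taylor}
\cJ(A_*+z)=\frac12\|\nabla z\|_2^2-\int z^2e^{A_*}\dd x+O(\|\nabla z\|_2^3).
\end{equation}
Moreover, $\cJ$ and $\cF$ are invariant under translations.
\end{lem}

\begin{proof}
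By density, $\int\nabla(A_*-A^0)\cdot\nabla z=2\int(e^{A_*}-e^{A^0})z$ for all $z\in H^1(\Sp)$. Hence, for all such $z$,
\[
\cJ(A_*+z)=\frac12\|\nabla z\|_2^2+2\int ze^{A_*}\dd x-2|\sigma|\log\Big(\frac1{|\sigma|}\int e^ze^{A_*}\dd x\Big).
\]
Expanding with \eqref{trud} gives \eqref{taylor}. By \eqref{JO}, every translate of $A^0$ is an admissible $A_*$. For this choice the identity says that $\cJ$ is unchanged when the reference potential $A^0$ is translated, which is the stated invariance.
\end{proof}

The following local coercivity is obtained by the classical argument of \cite{BE}. In its statement and proof, all norms are taken on $\Sp$.

\begin{lem}\label{coer}
Let $\bar\xi\in\R^3$. If $r=\|\nabla(w-w_{\bar\xi})\|_2$ is small enough, there is $\xi$ such that
\[
|\xi-\bar\xi|\le Cr,\qquad\|\nabla(w-w_\xi)\|_2\le r,\qquad\cO(w)\ge\tfrac14\|\nabla(w-w_\xi)\|_2^2 .
\]
\end{lem}

\begin{proof}
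The map $\xi\mapsto\nabla w_\xi\in L^2$ is smooth with injective differential. Minimize $\|\nabla(w-w_\xi)\|_2$ over a small closed ball around $\bar\xi$. For small $r$ the minimum point is interior and satisfies the first two inequalities. Write $w=w_\xi+z+\text{const}$ with $\int ze^{w_\xi}=0$. Then $\nabla z$ is orthogonal to the three functions $\nabla\partial_{\xi_i}w_\xi$.

Differentiating $-\Delta w_\xi+2=2e^{w_\xi}$ shows that the $\partial_{\xi_i}w_\xi$ are eigenfunctions, with eigenvalue $2$, of the Laplacian of the round metric with conformal factor $e^{w_\xi}$. This eigenvalue has multiplicity three and the next one is $6$. So $\int z^2e^{w_\xi}\le\frac16\|\nabla z\|_2^2$. Now \eqref{taylor} with $\nu=1$ gives $\cO(w)\ge\frac13\|\nabla z\|_2^2-C\|\nabla z\|_2^3$.
\end{proof}

\subsubsection{Proof of Theorem \ref{th1}}\label{proof1}
Since $\nu\ge1$, \eqref{F}, \eqref{JO} and \eqref{onofri} give $\cF\ge0$. Equality holds if and only if $f=F^A$, $E=0$, $B_3=b$, $w=w_\xi$ for some $\xi$ and, when $L<2\pi$, $B_1=0$. The first four conditions say that $U$ is a translate of some $U^\theta$. The last one says that $\theta=0$. \qed

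\subsection{Uniqueness under equimeasurability}\label{uniq}
We prove Lemma \ref{unique} by computing the entropy. Let $I(\theta)=\int A^\theta e^{A^\theta}\dd x$. From \eqref{FA},
\begin{equation}\label{SP}
S_\al(U^\theta)=n_\al I(\theta)+\text{const},\qquad P_\al(U^\theta)=q_\al n_\al I(\theta)+\text{const},
\end{equation}
with constants independent of $\theta$. We claim that
\begin{equation}\label{I}
I(\theta)-I(0)=8\pi\theta\ \text{ on }\R^2,\qquad I(\theta)-I(0)=4L\log\cosh\theta\ \text{ on }\Omega_L\ \text{ (for any }L).
\end{equation}
The first formula follows from $A^\theta(x)=A^0(e^\theta x)+2\theta$. For the second, consider the M\"obius transformation
\[
Y=\frac{(\sinh\theta+X_1\cosh\theta,\;X_2,\;X_3)}{\cosh\theta+X_1\sinh\theta},
\]
whose Jacobian is $e^{A^\theta-A^0}=(\cosh\theta+X_1\sinh\theta)^{-2}$. Since $e^{A^0}=1-X_3^2$,
\[
e^{A^\theta}=(\cosh\theta-Y_1\sinh\theta)^2-Y_3^2=\cosh^2\theta\,(1-e_+\cdot Y)(1-e_-\cdot Y),
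\]
where $e_\pm=(\sinh\theta,0,\pm1)/\cosh\theta$ are unit vectors. Thus
\[
\nu I(\theta)=8\pi\log\cosh\theta+2\int_{\Sp}\log(1-Y_3),
\]
which proves \eqref{I}. The function $I$ is one-to-one on the range of $\theta$, and Lemma \ref{unique} follows. \qed

\section{Orbital stability of the ground states}\label{sec3}

We prove Theorem \ref{th2} and item (2) of Theorem \ref{th3} together. Let $\bar U=U^{\bar\theta}$ be the steady state and $\eps=d(U(0),\bar U)$. The function
\[
\delta(t)=\inf_y\|\nabla A(t,\cdot+y)-\nabla A^{\bar\theta}\|_2
\]
is continuous by Lemma \ref{cauchy}, and $\delta(0)\le\eps$. We fix one species and omit its index from $q$, $M$, $S$, $P$. For the Harris sheet with $2\pi\le L\le4\pi$, all the constants below are uniform in $L$.

\medskip
\textbf{Step 1.} The initial data.

\smallskip\noindent
For small $\eps$, Lemma \ref{tool} and \eqref{taylor} with $A_*=A^{\bar\theta}$ give $M\ge\bar M/2$ and
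\begin{equation}\label{init}
|\mu|+|S(U(0))-S(\bar U)|+|P(U(0))-P(\bar U)|\le C\eps,\qquad\cF(U(0))\le C\eps^2 .
\end{equation}

\medskip
\textbf{Step 2.} Distance to the family $(U^\theta)$.

\smallskip\noindent
Let $r>0$ be a small fixed number and let $t$ be a time at which $\delta(t)\le r$. The quantities $\cF$, $S$, $P$ and $\|B_1\|_2$ are invariant under translations, so we may translate $U(t)$ freely. We first arrange that $\|\nabla(A-A^{\bar\theta})\|_2\le2r$ and apply Lemma \ref{coer}. By \eqref{xitheta} and a second translation, we get $\theta$ such that
\[
|\theta-\bar\theta|\le Cr,\qquad\|\nabla(A-A^\theta)\|_2\le Cr\le1,
\]
and, by \eqref{JO},
\[
\cJ(A)\ge c\|\nabla(A-A^\theta)\|_2^2+\tfrac12(1-\nu^{-2})\|B_1\|_2^2 .
\]
Put $R=d(U(t),U^\theta)$. From \eqref{F}, \eqref{equiv}, \eqref{cons} and \eqref{init},
\begin{equation}\label{pre}
cR^2+\tfrac12(1-\nu^{-2})\|B_1\|_2^2\le\cF(U(t))\le C\eps^2+C\eps|\lambda(t)| .
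\end{equation}

\medskip
\textbf{Step 3.} Control of $\lambda$ and of $\theta$.

\smallskip\noindent
Since $S$ is conserved, \eqref{cons} gives
\[
qM\lambda(t)=(P-qS)(U(0))-(P-qS)(U(t)).
\]
By \eqref{SP}, $(P-qS)(U^\theta)$ does not depend on $\theta$. Hence \eqref{lip} and \eqref{init} yield $|\lambda(t)|\le C(\eps+R+R^2)$. We insert this bound in \eqref{pre} and absorb the terms containing $R$, which is possible for small $\eps$. With a new $c>0$,
\begin{equation}\label{main}
cR^2+\tfrac12(1-\nu^{-2})\|B_1\|_2^2\le C\eps^2 .
\end{equation}
The conservation of $S$, with \eqref{SP}, \eqref{lip} and \eqref{init}, also gives
\begin{equation}\label{cas}
|I(\theta)-I(\bar\theta)|\le C(\eps+R+R^2).
\end{equation}
We distinguish three cases.
\begin{itemize}
\item \emph{Harris sheet, $L<2\pi$.} By \eqref{main}, $R+\|B_1\|_2\le C\eps$. As $c\theta\le\|\partial_2A^\theta\|_2\le\|B_1\|_2+R$, we get $\theta\le C\eps$.
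\item \emph{Fadeev chain or Bennett pinch.} Here $\nu=1$, so $R\le C\eps$. By \eqref{I}, $I'(\bar\theta)\ne0$, and \eqref{cas} gives $|\theta-\bar\theta|\le C\eps$.
\item \emph{Harris sheet, $\eta=L-2\pi\ge0$ small.} Since $\|B_1\|_2\le C\theta+R$, \eqref{main} gives $R\le C(\eps+\sqrt\eta\,\theta)$. By \eqref{I} and \eqref{cas}, $\theta^2\le C(\eps+\sqrt\eta\,\theta)$. Therefore $\theta\le C\sqrt{\eps+\eta}$ and $R\le C(\eps+\eta)$.
\end{itemize}

\medskip
\textbf{Step 4.} Conclusion.

\smallskip\noindent
By \eqref{change} with $g=A^{\bar\theta}-A^\theta$, the translated state satisfies $d(U(t),\bar U)\le C(R+|\theta-\bar\theta|)$. So the announced bounds hold at every time at which $\delta(t)\le r$. If $\eps$, and $\eta$ in the last case, are small enough, these bounds imply $\delta(t)\le r/2$. By continuity, $\delta(t)\le r$ at all times. This proves Theorem \ref{th2} and item (2) of Theorem \ref{th3}. \qed

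\section{Instability above the threshold}\label{sec4}

We construct a bounded functional whose time derivative keeps a sign on the set $\{\cF<0\}$. This is the approach of \cite{GSS}. As in \cite{Lin}, the equation for the functional can only be solved approximately, and this is enough.

Throughout this section $2\pi<L\le4\pi$, so that $\frac12\le\nu<1$, and we write $\bar f_\al=F_\al^{A^0}$.

\subsection{Toolbox for the instability}
In the variable $\tanh x_1$, the problem $-\Delta\varphi=\omega e^{A^0}\varphi$ reduces, in each Fourier mode, to the associated Legendre equation. It has the orthogonal basis of eigenfunctions
\begin{equation}\label{spec}
\frac{C_{k,l}(\tanh x_1)}{(\cosh x_1)^{|k|\nu}}\,e^{ik\nu x_2},\qquad\omega=(|k|\nu+l)(|k|\nu+l+1),\qquad k\in\Z,\ l\ge0,
\end{equation}
where $C_{k,l}$ is a Gegenbauer polynomial of degree $l$ and parity $(-1)^l$. In particular
\[
\psi(x)=(\cosh x_1)^{-\nu}\cos\nu x_2
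\]
has the eigenvalue $\nu(\nu+1)<2$, and by \eqref{taylor} it is a direction in which $\cJ$ decreases. We set
\[
\bar D_\al=\hat v\cdot\nabla_x+q_\al(\hat v\times B^0)\cdot\nabla_v,\qquad\Psi_\al=q_\al\hat v_3\psi .
\]

\begin{lem}\label{range}
For every $\kappa>0$ there is $\Phi_\al=\operatorname{Re}(\varphi_\al(x_1,v)e^{i\nu x_2})$, with $\varphi_\al\in C_c^\infty(\R\times\R^3)$, such that $r_\al=\bar D_\al\Phi_\al-\Psi_\al$ satisfies $\iint\bar f_\al r_\al^2\le\kappa^2$.
\end{lem}

We postpone the proof to Section \ref{proofrange}. Call a state \emph{even} if it is invariant under the rotation of angle $\pi$ about the $x_3$-axis, acting on $x$, $v$, $E$ and $B$. Then $w(-x)=w(x)$. Let $\beta=8\max_\al\sup\bar f_\al$.

\begin{prop}\label{escape}
There exist $\eps_1,C>0$ with the following property. Let $U$ be an even global classical solution such that
\[
M_\al=\bar M_\al,\qquad4f_\al(0)\le\beta,\qquad\|\nabla w(0)\|_2\le\eps_1,\qquad\cF(U(0))=-s^2\ \text{ with }s>0 .
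\]
Then $\|B_1(t)\|_2>\eps_1$ for some $t\le C(1+|\log s|)$.
\end{prop}

\begin{proof}
Assume that $\|B_1(t)\|_2\le\eps_1$ on $[0,t_*]$; we shall bound $t_*$. Since $\mu=0$, we have $\cF(U(t))=-s^2$ at all times. Also $4f_\al\le\beta$. Constants denoted by $C$ or $c$ do not depend on $\kappa$, $\eps_1$ or the solution.

\medskip
\textbf{Step 1.} The potential stays close to $A^0$.

\smallskip\noindent
Let $\bar w$ be the $\sigma$-mean of $w$. The average of $w-\bar w$ in $x_2$ is even in $x_1$, so it contains only the modes $k=0$, $l\ge2$ of \eqref{spec}, for which $\omega\ge6$. The rest is controlled by $\partial_2w=B_1$. As long as $\|\nabla w\|_2\le1$, \eqref{taylor} gives
\[
0>\cJ(A)\ge\tfrac13\|\nabla w\|_2^2-C\|B_1\|_2^2-C\|\nabla w\|_2^3 .
\]
By continuity, if $\eps_1$ is small, $\|\nabla w\|_2\le C\eps_1$ on $[0,t_*]$.

\medskip
\textbf{Step 2.} One amplitude controls the perturbation.

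\smallskip\noindent
Split $w=w_++w_-$, where $w_\pm(x_1,x_2+L/2)=\pm w_\pm(x)$. Set
\[
a(t)=\int w\psi\dd\sigma,\qquad\cN^2=\sum_\al H(f_\al|F_\al^A)+\|E\|_2^2+\|B_3-b\|_2^2+\|\nabla w_-\|_2^2 .
\]
The function $w_+$ has the period $L/2\le2\pi$, for which $\cJ\ge0$. Hence
\[
\cJ(A)=\frac12\|\nabla w_+\|_2^2+2\int w_+\dd\sigma+\frac12\|\nabla w_-\|_2^2\ge2|\sigma|\log\fint e^{w_+}\dd\sigma+\frac12\|\nabla w_-\|_2^2 .
\]
The normalization of $A$ reads $\fint e^{w_+}\cosh w_-\dd\sigma=1$. Using \eqref{trud} and Step 1, we deduce
\[
\fint e^{w_+}\dd\sigma=1-\frac12\fint w_-^2\dd\sigma+O(\eps_1\|\nabla w_-\|_2^2),
\]
so that
\[
\cJ(A)\ge\Big(\frac12-C\eps_1\Big)\|\nabla w_-\|_2^2-\int w_-^2\dd\sigma .
\]
Only odd $k$ occur in $w_-$, and $(\cosh x_1)^{-\nu}\sin\nu x_2$ does not occur because $w$ is even. Apart from $\psi$, all the remaining modes have $\omega\ge15/4$. Thus $\int w_-^2\dd\sigma\le\frac4{15}\|\nabla w_-\|_2^2+Ca^2$. Inserting this in $\cF=-s^2$, we find
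\begin{equation}\label{cone}
\cN^2+s^2\le Ca^2\le C\eps_1^2 .
\end{equation}
In particular the continuous function $a$ keeps a constant sign. Moreover $d(U,U^0)\le C\eps_1$ by \eqref{equiv}. As the $f_\al$ are bounded, \eqref{young} and \eqref{trud} give
\begin{equation}\label{small}
\|f_\al-\bar f_\al\|_1+\|f_\al-\bar f_\al\|_2+\|F_\al^A-\bar f_\al\|_1+\|B-B^0\|_2\le C\eps_1 .
\end{equation}

\medskip
\textbf{Step 3.} The functional.

\smallskip\noindent
Take $\Phi_\al$ from Lemma \ref{range} and define
\[
K(x)=\sum_\al\frac{q_\al}{T_\al}\int\bar f_\al\Phi_\al\,(\hat v-u_\al e_3)\dd v .
\]
This vector field is smooth, compactly supported, and contains only the frequencies $\pm\nu$ in $x_2$. Since $\bar D_\al\bar f_\al=0$, and by \eqref{harriscond},
\[
\partial_1K_1+\partial_2K_2=\sum_\al\frac{q_\al}{T_\al}\int\bar f_\al(\Psi_\al+r_\al)\dd v=\sum_\al\frac{q_\al}{T_\al}\int\bar f_\al r_\al\dd v .
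\]
Indeed, the contribution of the $\Psi_\al$ is $\psi e^{A^0}\sum_\al q_\al n_\al=0$. Let $\chi$ be the primitive of $K_1$ in $x_2$ with zero average, and let $K'=K_2+\partial_1\chi$. Then $\partial_2K'=\partial_1K_1+\partial_2K_2$, whence
\[
(K_1,K_2)=(\partial_2\chi,-\partial_1\chi)+(0,K'),\qquad\|K'\|_2\le C\kappa .
\]
We set
\[
\Lambda(t)=\int E_3\psi\dd x+\sum_\al\iint f_\al\Phi_\al+\int\big(wK_3+(B_3-b)\chi\big)\dd x .
\]
The functions $\Phi_\al$ and $K_3$ change sign under the shift by $L/2$. Therefore $\int wK_3=\int w_-K_3$, and $\iint F_\al^A\Phi_\al=\iint\bar f_\al e^{w_+}\sinh w_-\,\Phi_\al$. Since $\|f_\al-F_\al^A\|_1\le C\cN$, it follows that
\begin{equation}\label{Lbound}
|\Lambda|\le C_\kappa\cN .
\end{equation}

\medskip
\textbf{Step 4.} The derivative of $\Lambda$.

\smallskip\noindent
We have $\partial_tE_3=-\Delta A-j_3$ and $j_3=2e^A+\sum_\al q_\al\int\hat v_3(f_\al-F_\al^A)\dd v$. Hence
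\begin{equation}\label{d1}
\frac{\mathrm{d}}{\mathrm{d}t}\int E_3\psi=(\nu^2+\nu-2)a-2\int(e^w-1-w)\psi\dd\sigma-\sum_\al\iint(f_\al-F_\al^A)\Psi_\al .
\end{equation}
Let $\tilde F_\al=\min(F_\al^A,\beta)$. This is a function of $\gamma_\al-u_\al(v_3+q_\al A)$, so it is annihilated by $\hat v\cdot\nabla_x+q_\al(\hat v\times B)\cdot\nabla_v$. Also $\nabla_v\bar f_\al=-\bar f_\al(\hat v-u_\al e_3)/T_\al$. The Vlasov equation then gives
\begin{equation}\label{d2}
\frac{\mathrm{d}}{\mathrm{d}t}\sum_\al\iint f_\al\Phi_\al=\sum_\al\iint(f_\al-\tilde F_\al)(\Psi_\al+r_\al)+\int E\cdot K+Q,
\end{equation}
where
\[
Q=\sum_\al q_\al\iint\Big[(f_\al-\tilde F_\al)\,\hat v\times(B-B^0)+(f_\al-\bar f_\al)E\Big]\cdot\nabla_v\Phi_\al .
\]
Finally, $\partial_t(w+\lambda)=-E_3$, $\int K_3=0$ and $\partial_tB_3=\partial_2E_1-\partial_1E_2$. Therefore
\begin{equation}\label{d3}
\frac{\mathrm{d}}{\mathrm{d}t}\int\big(wK_3+(B_3-b)\chi\big)=-\int E\cdot K+\int E_2K' .
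\end{equation}
Adding \eqref{d1}, \eqref{d2} and \eqref{d3}, we obtain
\begin{align*}
\Lambda'+(2-\nu-\nu^2)a={}&-2\int(e^w-1-w)\psi\dd\sigma+\sum_\al\iint(F_\al^A-\tilde F_\al)\Psi_\al\\
&+\sum_\al\iint(f_\al-\tilde F_\al)r_\al+Q+\int E_2K' .
\end{align*}
We estimate the five terms on the right in order.
\begin{itemize}
\item The first equals $-2\int(e^{w_+}\sinh w_--w_-)\psi\dd\sigma$, which is $O(\eps_1\cN)$ by \eqref{trud}.
\item On $\{F_\al^A>\beta\}$ we have $F_\al^A\ge4f_\al$, so $F_\al^A\le4(\sqrt{F_\al^A}-\sqrt{f_\al})^2$. The second term is thus $O(\cN^2)=O(\eps_1\cN)$.
\item Since $f_\al\le\beta$,
\begin{equation}\label{trunc}
|f_\al-\tilde F_\al|\le\Big|\sqrt{f_\al}-\sqrt{F_\al^A}\Big|\Big(\sqrt{f_\al}+\sqrt{\tilde F_\al}\Big).
\end{equation}
The functions $r_\al$ are bounded, so \eqref{small} gives $\iint(f_\al+F_\al^A)r_\al^2\le2\kappa^2+C_\kappa\eps_1$. By the Cauchy--Schwarz inequality, the third term is at most $(C\kappa+C_\kappa\sqrt{\eps_1})\cN$.
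\item By \eqref{trunc}, $\|f_\al-\tilde F_\al\|_2\le C\cN$. With \eqref{small} and the compact support of $\Phi_\al$, this gives $|Q|\le C_\kappa\eps_1\cN$.
\item The last term is at most $C\kappa\cN$.
\end{itemize}
By \eqref{cone}, the sum is at most $(C\kappa+C_\kappa\sqrt{\eps_1})|a|$. We fix $\kappa$, and then $\eps_1$, so that this is at most $\frac12(2-\nu-\nu^2)|a|$.

\medskip
\textbf{Step 5.} Conclusion.

\smallskip\noindent
Now that $\kappa$ is fixed, we let the constants depend on it. By Step 4, \eqref{cone} and \eqref{Lbound}, the function $\tilde\Lambda=-\operatorname{sign}(a)\Lambda$ satisfies
\[
\tilde\Lambda'\ge c|a|\ge c\,(s+|\tilde\Lambda|),\qquad|\tilde\Lambda|\le C\qquad\text{on }[0,t_*].
\]
Hence $t_*\le C\int_{-C}^C(s+|\tau|)^{-1}\dd\tau\le C(1+|\log s|)$.
\end{proof}

\subsection{Proof of Theorem \ref{th3}(1) and of Corollary \ref{coal}}
If $L>4\pi$, choose an integer $n$ with $2\pi<L/n\le4\pi$ and use data of period $L/n$. All the norms change by a fixed factor, so we may assume $L\le4\pi$.

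Let $A(0)=A^0+\tau\psi+\text{const}$ be normalized, with $\tau>0$ small. By \eqref{taylor}, $\cJ(A(0))\le-c\tau^2$. Take $E(0)=0$, $B_3(0)=b$ and $f_\al(0)=n_\al\varrho(x)\tilde G_\al(v)$. Here $\varrho$ and $\tilde G_\al$ are obtained from $e^{A(0)}$ and $G_\al$ by smooth cutoffs in $|x_1|$ and $|v|$, followed by the multiplication which restores their integrals. The charge density vanishes and $M_\al=\bar M_\al$. If the cutoffs are far enough, then $4f_\al(0)\le\beta$ and $H(f_\al(0)|F_\al^{A(0)})\le\tau^3$. Therefore
\[
d(U(0),U^0)\le C\tau,\qquad\cF(U(0))\le-c\tau^2 .
\]
The data are even. By Lemma \ref{cauchy} they launch a global solution, which is even by uniqueness. Proposition \ref{escape} with $\tau=\eps/C$ proves item (1) of Theorem \ref{th3}.

For the corollary, take $L=4\pi$ and let $A_*$ be the potential of the Fadeev chain, extended periodically. It satisfies the assumptions of Lemma \ref{expand}, since $\cJ(A_*)$ is twice its value on $\Omega_{2\pi}$, and $\int\psi e^{A_*}=0$. For small $\theta$ we still have $\frac12\|\nabla\psi\|_2^2<\int\psi^2e^{A_*}$, and also $\|\nabla(A_*-A^0)\|_2\le\eps_1/2$. The same construction with $A(0)=A_*+\tau\psi+\text{const}$ gives data arbitrarily close to the chain for which $\|B_1(t)\|_2$ exceeds $\eps_1$. Every translate of the chain has $\|B_1\|_2\le\eps_1/2$, so the chain is orbitally unstable. \qed

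\subsection{Proof of Lemma \ref{range}}\label{proofrange}
We drop the index $\al$. It suffices to show that the functions $\bar D(\varphi e^{i\nu x_2})$, $\varphi\in C_c^\infty$, are dense among the elements of $L^2(\bar f\dd x\dd v)$ of the form $g(x_1,v)e^{i\nu x_2}$. Let $ge^{i\nu x_2}$ be orthogonal to all of them, and put $h=\bar fge^{i\nu x_2}$. Then $\bar Dh=0$ in the sense of distributions. The vector field $\bar D$ is smooth, complete and divergence free, so $h$ is constant on almost every trajectory. We must prove that $h=0$.

Along a trajectory, $\gamma$, $p_2=v_2+qbx_1$ and $p_3=v_3+qA^0$ are constant. After dividing time by $\gamma$, the motion is
\[
\ddot x_1=-V'(x_1),\qquad\dot x_2=v_2,\qquad V(x_1)=\tfrac12(p_2-qbx_1)^2+\tfrac12\big(p_3-qA^0(x_1)\big)^2 .
\]
The potential $V$ is analytic and tends to $+\infty$ at infinity, so $(x_1,v)$ is periodic for almost every trajectory. During one period $x_2$ advances by $\ell=\oint v_2$, and thus $h=e^{i\nu\ell}h$. It remains to show that $\ell\notin L\Z$ almost everywhere.

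If $b=0$, then $\ell$ is $p_2$ times a period which does not depend on $p_2$, and the claim follows from Fubini's theorem.

Let $b\ne0$. At a critical point of $V$,
\[
v_2=-\frac{v_3\,\partial_1A^0}{b},\qquad V''=q^2\big(b^2+(\partial_1A^0)^2\big)-qv_3\,\partial_1^2A^0 .
\]
So the critical points, together with the corresponding $(p_2,p_3)$, are smoothly parametrized by $(x_1,v_3)\in\R^2$. Each of the equations $V''=0$ and $4\pi^2v_2^2=k^2L^2V''$, $k\in\Z$, is analytic and nontrivial in $(x_1,v_3)$. It therefore concerns only a null set of $(p_2,p_3)$, which we discard. The derivative in $p_2$ of a nondegenerate critical value is $p_2-qbx_1$, which is different at different critical points. So we may also discard, as a null set, the $(p_2,p_3)$ for which two critical values coincide.

Fix a remaining pair $(p_2,p_3)$. The periodic orbits form countably many maximal families, on each of which $\ell$ is an analytic function of the energy $\frac12v_1^2+V$. Consider the lower end of a family. If it is a minimum of $V$, then $\ell\to2\pi v_2/\sqrt{V''}\notin L\Z$. Otherwise the orbits approach a level containing exactly one saddle, which is nondegenerate and at which $v_2\ne0$; the time spent near it diverges, and $|\ell|\to\infty$. In both cases $\ell$ is not identically equal to an element of $L\Z$. So $\ell\in L\Z$ for at most countably many energies, and the lemma is proved. \qed

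\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{cauchy}]
(1) The characteristics exist as long as the solution does and preserve the Lebesgue measure, so $M_\al$ and $S_\al$ are constant. The current is locally bounded in time with values in $L^1\cap L^\infty$. The pair $(E,B-B^0)$ solves the linear Maxwell system with the source $j-2e^{A^0}e_3$ and with data in $L^2$. It is therefore continuous in $L^2$ and satisfies the energy identity. By Faraday's law, $A(0)-\int_0^tE_3$ is a potential for $(B_1,B_2)(t)$, so it equals $A(t)+\lambda(t)$ for some $\lambda(t)$. Since $w+\lambda$ is continuous in $H^1(\Sp)$, $\lambda=\log\fint e^{w+\lambda}\dd\sigma$ is continuous. The energy identity can be written
\begin{equation}\label{A1}
\frac{\mathrm{d}}{\mathrm{d}t}\Big(\frac12\|E\|_2^2+\frac12\|B-B^0\|_2^2+2\int(w+\lambda)\dd\sigma\Big)=-\int j\cdot E .
\end{equation}
Along a characteristic, $v_3+q_\al(A+\lambda)$ is constant, which gives the first identity in \eqref{cons}. Moreover $\dot\gamma_\al=q_\al\hat v\cdot E$, so $T_\al\log F_\al^{A+\lambda}$ has derivative $-q_\al\hat v\cdot E$. Integrating against $f_\al$, we get
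\begin{equation}\label{A2}
\frac{\mathrm{d}}{\mathrm{d}t}\sum_\al T_\al\Big(\iint f_\al\log\frac{f_\al}{F_\al^A}-\lambda M_\al\Big)=\int j\cdot E .
\end{equation}
We add \eqref{A1} and \eqref{A2} and use $2|\sigma|=\sum_\al T_\al\bar M_\al$. This gives the second identity in \eqref{cons}.

(2) Glassey and Schaeffer \cite{GS} proved that, on $\R^2$, smooth compactly supported data satisfying the last line of \eqref{VM} launch a unique global $C^1$ solution, whose momentum support is bounded on bounded time intervals. We reduce to this case. Extend the data periodically if $\Omega=\Omega_L$. Multiply $f_\al$, $A$, $E$ and $B_3$ by a smooth cutoff $\zeta$ equal to $1$ on $\{|x|<k+1\}$. The only error in the constraints is the charge density $\nabla\zeta\cdot E$. As charges of both signs are available, it can be supplied by adding smooth, nonnegative, compactly supported distribution functions which vanish for $|x|<k$.

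By finite speed of propagation, the solution in the cone $\{|x|+t<k\}$ is determined by the original data. Letting $k\to\infty$, we obtain a unique global solution, which is periodic if the data are. The $f_\al$ remain compactly supported in $\Omega\times\R^3$. Outside a compact subset of $[0,t]\times\Omega$, the fields coincide with the vacuum solution having the same initial fields, which is bounded. So the solution is classical in our sense.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} J. Ben-Artzi and T. Holding. Instabilities of the relativistic Vlasov--Maxwell system on unbounded domains. \emph{SIAM J. Math. Anal.}, 49:4024--4063, 2017.

\bibitem{Ben} W. H. Bennett. Magnetically self-focussing streams. \emph{Phys. Rev.}, 45:890--897, 1934.

\bibitem{BE} G. Bianchi and H. Egnell. A note on the Sobolev inequality. \emph{J. Funct. Anal.}, 100:18--24, 1991.

\bibitem{BSS} D. Biskamp, R. Z. Sagdeev and K. Schindler. Nonlinear evolution of the tearing instability in the geomagnetic tail. \emph{Cosmic Electrodynamics}, 1:297--310, 1970.

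\bibitem{CLP} B. Coppi, G. Laval and R. Pellat. Dynamics of the geomagnetic tail. \emph{Phys. Rev. Lett.}, 16:1207--1210, 1966.

\bibitem{DET} J. Dolbeault, M. J. Esteban and G. Tarantello. The role of Onofri type inequalities in the symmetry properties of extremals for Caffarelli--Kohn--Nirenberg inequalities, in two space dimensions. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}, 7:313--341, 2008.

\bibitem{DL} J. F. Drake and Y. C. Lee. Nonlinear evolution of collisionless and semicollisional tearing modes. \emph{Phys. Rev. Lett.}, 39:453--456, 1977.

\bibitem{FKK} V. M. Fadeev, I. F. Kvartskhava and N. N. Komarov. Self-focusing of local plasma currents. \emph{Nucl. Fusion}, 5:202--209, 1965.

\bibitem{FK} J. M. Finn and P. K. Kaw. Coalescence instability of magnetic islands. \emph{Phys. Fluids}, 20:72--78, 1977.

\bibitem{FLM} M. Fontaine, M. Lemou and F. M\'ehats. Stable ground states for the HMF Poisson model. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 36:217--255, 2019.

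\bibitem{GS} R. Glassey and J. Schaeffer. The ``two and one-half dimensional'' relativistic Vlasov Maxwell system. \emph{Comm. Math. Phys.}, 185:257--284, 1997.

\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss. Stability theory of solitary waves in the presence of symmetry, I. \emph{J. Funct. Anal.}, 74:160--197, 1987.

\bibitem{Guo} Y. Guo. Stable magnetic equilibria in collisionless plasmas. \emph{Comm. Pure Appl. Math.}, 50:891--933, 1997.

\bibitem{Har} E. G. Harris. On a plasma sheath separating regions of oppositely directed magnetic field. \emph{Nuovo Cimento}, 23:115--121, 1962.

\bibitem{Hoh} F. C. Hoh. Stability of sheet pinch. \emph{Phys. Fluids}, 9:277--284, 1966.

\bibitem{HZ} J. Holmer and K. Z. Zhang. Split Hamiltonian structure for Vlasov--Maxwell equations and cylindrical pinch equilibria. arXiv:2611.29164, 2026.

\bibitem{LMR} M. Lemou, F. M\'ehats and P. Rapha\"el. Stable ground states for the relativistic gravitational Vlasov--Poisson system. \emph{Comm. Partial Differential Equations}, 34:703--721, 2009.

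\bibitem{LLZ} S. Liao, Z. Lin and H. Zhu. On the stability and instability of Kelvin--Stuart cat's-eye flows. arXiv:2304.00264, 2023.

\bibitem{Lin} Z. Lin. Stability and instability of traveling solitonic bubbles. \emph{Adv. Differential Equations}, 7:897--918, 2002.

\bibitem{LS1} Z. Lin and W. A. Strauss. Linear stability and instability of relativistic Vlasov--Maxwell systems. \emph{Comm. Pure Appl. Math.}, 60:724--787, 2007.

\bibitem{LS2} Z. Lin and W. A. Strauss. Nonlinear stability and instability of relativistic Vlasov--Maxwell systems. \emph{Comm. Pure Appl. Math.}, 60:789--837, 2007.

\bibitem{LS3} Z. Lin and W. A. Strauss. A sharp stability criterion for the Vlasov--Maxwell system. \emph{Invent. Math.}, 173:497--546, 2008.

\bibitem{Ono} E. Onofri. On the positivity of the effective action in a theory of random surfaces. \emph{Comm. Math. Phys.}, 86:321--326, 1982.

\bibitem{OPS} B. Osgood, R. Phillips and P. Sarnak. Extremals of determinants of Laplacians. \emph{J. Funct. Anal.}, 80:148--211, 1988.

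\bibitem{SPW} K. Schindler, D. Pfirsch and H. Wobig. Stability of two-dimensional collision-free plasmas. \emph{Plasma Phys.}, 15:1165--1184, 1973.

\end{thebibliography}

\end{document}
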